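\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\pf}{\noindent\underline{Proof.} }

\begin{document}
\title{\bf The kinetic equation for spin polarized Fermi systems with mean field.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract.}\hspace{0.1in}
We study the Jeon--Mullin equation for a spin polarized Fermi gas in a periodic box. Arkeryd proved global existence without the mean field and left the extension to the full equation open. We show that his theorem extends, for the same data and kernels, to the self-consistent spin precession. It fails for a dense set of smooth data once the gradient terms of a non-zero exchange field are kept. For hard spheres the full equation nevertheless has unique global solutions in Sobolev spaces near equilibrium, and they relax exponentially. This holds for every polarization at weak coupling, and near unpolarized states for all contact interactions satisfying the Stoner and Pomeranchuk conditions.

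\footnotetext{Key words; Fermi system with spin, matrix valued Boltzmann equation, Hartree--Fock field, positive commutators.}

\section{Introduction.}

The atoms of a cold, dilute gas of spin $\frac12$ fermions act on each other through binary collisions and through a mean field. The mean field is responsible for the spin waves seen in such gases. A kinetic equation containing both effects was derived in [JM]. The existence theory of [A] treats the collisions only, and our subject is the mean field.

Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, with $\sigma_1\sigma_2=i\sigma_3$. The state of the gas is a hermitean $2\times2$ matrix $\rho(t,x,p)=\frac12(fI+\bar\sigma\cdot\sigma)$, where $x\in\T^3$, $p\in\R^3$, $f$ is the number density and $\bar\sigma$ the magnetization. We write $\tilde\rho=I-\rho$, $|\rho|^2=\Tr\rho^\dagger\rho$, $\jb p=(1+|p|^2)^{1/2}$, $D=\partial_t+p\cdot\nabla_x$, and $[\cdot,\cdot]_+$ for the anti-commutator. The equation is
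\begin{equation}\label{full}
D\rho+\{H,\rho\}+i[H,\rho]=Q(\rho),
\end{equation}
where
\begin{align*}
&\{H,\rho\}=\tfrac12\sum_k\big([\partial_{p_k}H,\partial_{x_k}\rho]_+-[\partial_{x_k}H,\partial_{p_k}\rho]_+\big),\\
&H=H[\rho]+b\cdot\sigma,\qquad H[\rho]=(U*f)I+(W*\bar\sigma)\cdot\sigma .
\end{align*}
The functions $U(p)$, $W(p)$ are real, even, bounded and continuous, and $b(x)$ is a smooth external field. For an inter-particle potential $V$, the choice $U=V(0)-V/2$, $W=V/2$ gives the system (1.2) of [A] with unit mass. The convolutions are in $p$ only. Hence $H$ is no smoother in $x$ than $\rho$, and the bracket loses a derivative. Dropping the bracket, which is of higher order in Planck's constant than the commutator, gives the precession model
\begin{equation}\label{prec}
D\rho+i[H,\rho]=Q(\rho).
\end{equation}

Put $p_{3,4}=\frac12(p_1+p_2)\pm\frac12|p_1-p_2|\omega$ for $\omega\in\mathbb S^2$, and $\rho_i=\rho(p_i)$. As in [A], the collision kernel $B(z,\omega)\ge0$, $z=p_2-p_1$, satisfies\\
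i) $\bar B(z):=\int B\,d\omega$ is locally integrable,\quad ii) $B$ depends only on $|z|$ and $|z\cdot\omega|$,\\
iii) $\int_{|v-z|\le R}\bar B(v)dv=o(|z|^2)$ as $|z|\to\infty$, for each $R$.\\
The collision term of [JM], [A] is the integral against $B\,dp_2d\omega$ of
\[
[\tilde\rho_1,\rho_3]_+\Tr(\tilde\rho_2\rho_4)-[\rho_3\tilde\rho_2\rho_4,\tilde\rho_1]_+
\]
minus the same expression with $\rho$ and $\tilde\rho$ exchanged. For $2\times2$ matrices let $X^\flat=(\Tr X)I-X$ (cf [LMS]) and $(X|X')=\Tr(XX'^\flat)$. This form is symmetric, and non-negative for $X,X'\ge0$. Since $(XX')^\flat=X'^\flat X^\flat$, the displayed expression equals $[\tilde\rho_1,\rho_3\rho_4^\flat\tilde\rho_2^\flat]_+$, and $\rho_3\rho_4^\flat+\rho_4\rho_3^\flat=(\rho_3|\rho_4)I$. Averaging over $\pm\omega$ gives the form used throughout,
\begin{equation}\label{Q}
Q(\rho)=\int BJ\,dp_2d\omega,\qquad
2J=(\rho_3|\rho_4)[\tilde\rho_1,\tilde\rho_2^\flat]_+-(\tilde\rho_3|\tilde\rho_4)[\rho_1,\rho_2^\flat]_+ .
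\end{equation}
The quartic terms cancel, so $J$ is a cubic polynomial.

We call $\rho(x,p)$ {\it admissible} if it obeys the Pauli bounds $0\le\rho\le I$ and $\int\jb p^2f\,dxdp<\infty$. These are the initial data of [A]. An {\it admissible solution} on $[0,T)$ is a weak-$*$ continuous curve of admissible functions with locally bounded energy, which solves the equation in distributions, with $BJ$ integrable when $(t,p_1)$ is restricted to a compact set. In \eqref{full} the bracket is read in divergence form. To give it a meaning we require, for \eqref{full} only, that $\nabla_{x,p}H\in L^\infty_{loc}([0,T);L^q_{loc})$ for some $q>1$. The entropy is $S(\rho)=-\int\Tr(\rho\log\rho+\tilde\rho\log\tilde\rho)\,dxdp$.

The first result contains the theorem of [A] as the case $H=0$.
\begin{theorem}
Assume i)--iii). For every admissible $\rho_0$, the equation \eqref{prec} has an admissible solution on $[0,\infty)$. It conserves mass and momentum, and also the total magnetization if $b=0$. Its kinetic energy is at most the initial one, and $S(\rho(t))\ge S(\rho_0)$.
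\end{theorem}
The second result shows that the bracket cannot be added.
\begin{theorem}
Assume i)--iii), and that $W\not\equiv0$ or $b$ is not constant. There is a set of admissible data in $C_c^\infty$, dense in $L^1$ among all admissible data, for which \eqref{full} has no admissible solution on any interval $[0,T)$.
\end{theorem}
In this class of solutions the problem left open in [A] is thereby settled: the theorem of [A] extends to the system (1.2) there if and only if $V\equiv0$ and the magnetic field is uniform.

The full equation can still be solved globally near equilibrium. The equilibria are
\begin{equation}\label{eq}
F=E\Lambda(I+E\Lambda)^{-1},\qquad E=e^{-\beta|p|^2/2+a\cdot p},
\end{equation}
with $\beta>0$, $a\in\R^3$ and a constant matrix $\Lambda>0$. Given a reference equilibrium, let $X^k$ be the space with norm
\[
\|g\|_k^2=\sum_{|\alpha|\le k}\int|\partial^\alpha_{x,p}g|^2e^{\beta|p|^2/2}dxdp .
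\]
If $U(p)=\int e^{ip\cdot y}d\mu(y)$ for a measure $\mu$, put $\tn U=\int\jb y^6d|\mu|$. Constant $U$ and $W$ describe a contact interaction.
\begin{theorem}
Let $N\ge8$ and $b=0$. Let $B$ satisfy ii) and $c|z|\le B\le C|z|$ for some $c,C>0$. Let $F$ be an equilibrium with $a=0$, and $U_0,W_0$ real constants, such that either\\
{\rm(a)} $U_0=W_0=0$, or\\
{\rm(b)} $F$ is a multiple of $I$, $1+n_FU_0>0$ and $1+n_FW_0>0$, where $n_F=\beta\int\Tr(F\tilde F)dp$.\\
Then there are $\delta,\varepsilon,\gamma,C>0$ with the following property. If $\tn{U-U_0}+\tn{W-W_0}\le\delta$, and $\rho_0$ is hermitean with $\|\rho_0-F\|_N\le\varepsilon$, then \eqref{full} has a unique solution in $L^\infty_{loc}([0,\infty);X^N)$ with initial value $\rho_0$. It is of class $C^1$ and conserves mass, momentum and total magnetization. For some equilibrium $F_\infty$,
\[
\|\rho(t)-F_\infty\|_N\le Ce^{-\gamma t}\|\rho_0-F\|_N .
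\]
If $\rho_0$ is admissible and $\bar\sigma_0$ is everywhere parallel to a fixed axis, then $\rho$ is an admissible solution.
\end{theorem}
A drift $a$ and a uniform field $b$ can be included by a Galilean transformation and by conjugation with $e^{itb\cdot\sigma}$. The inequalities in (b) are the Pomeranchuk and Stoner conditions of thermodynamic stability, so there the interaction need not be small. The assumption of a fixed axis in the last assertion cannot be dropped, as the final remark shows. For large data, the solvability of \eqref{full} without the Pauli bounds is not decided here.

\medskip
Weak solutions of the scalar Fermi--Dirac Boltzmann equation go back to [D] and [PLL], and solutions near equilibrium are studied in [OW]. Large smooth solutions of the Landau--Fermi--Dirac equation were recently obtained in [GH]. These papers have neither spin nor a local mean field. A self-consistent precession is treated in [LMS], for a space-homogeneous lattice model. That brackets like the one in \eqref{full} need not preserve positivity is known for linear quantum-classical dynamics [BT]. Theorem 1.2 turns this into non-existence for a non-linear collisional equation, in a class where uniqueness is not available.

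We know of no earlier existence result for \eqref{full}. Its scalar, collisionless, contact version is the Vlasov--Benney equation. That equation is in general ill posed in Sobolev spaces [HN], and locally well posed under a Penrose condition [HR]. The global result closest to Theorem 1.3 is [Br], for a scalar lattice model with analytic data and a sufficiently strong linear relaxation term in place of $Q$. The method of [HR] uses characteristics, which the system \eqref{full} does not have. We use instead the multiplier approach to velocity averaging of [JLT] and [AL]. The multiplier is an escape function of the type introduced in [Do], which makes the estimate stable under matrix valued first order perturbations. It is corrected by a time average in the spirit of Mourre's theory [M], which permits strong interactions.

\section{Proof of Theorem 1.1.}

The scheme is that of [PLL] and [A]. The positivity argument comes from [LMS] and [A], and the entropy computation from [FMS]. Set
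\[
a^+=(\rho_3|\rho_4)(\tilde\rho_1|\tilde\rho_2),\qquad a^-=(\tilde\rho_3|\tilde\rho_4)(\rho_1|\rho_2),
\]
so that $\Tr J=a^+-a^-$. For $j\ge2$ let $B_j$ be $\min(B,j)$ restricted to $|p_1|^2+|p_2|^2\le j^2$, and let $Q_j$ be the corresponding operator. Let $\rho_0^j=(1-2j^{-6})\rho_0+j^{-6}I$ for $|p|\le j$, and $\rho^j_0=0$ otherwise.

\begin{lemma}
With kernel $B_j$ and initial value $\rho^j_0$, the equation \eqref{prec} has a global solution $0\le\rho^j\le I$ supported in $|p|\le j$. It conserves mass, momentum, kinetic energy and, if $b=0$, magnetization. Moreover
\begin{equation}\label{H}
S(\rho^j(t))\ge S(\rho_0^j)+\frac14\int_0^t\!\!\int B_j(a^+-a^-)\log\frac{a^+}{a^-}\,dxdp_1dp_2d\omega ds .
\end{equation}
\end{lemma}
\pf We have $Q_j=[G^+,\tilde\rho]_+-[G^-,\rho]_+$ with
\begin{equation}\label{G}
G^+=\tfrac12\int B_j(\rho_3|\rho_4)\tilde\rho_2^\flat\,dp_2d\omega,\qquad
G^-=\tfrac12\int B_j(\tilde\rho_3|\tilde\rho_4)\rho_2^\flat\,dp_2d\omega .
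\end{equation}
Evaluate $G^\pm$ and $H$ at a given function which obeys the Pauli bounds and is supported in $|p|\le j$. Then $G^\pm\ge0$. Along a characteristic, let $Z(t,s)$ be the propagator of $-(G^++G^-+iH)$. The resulting linear equation has the solution
\[
\rho(t)=Z(t,0)\rho^j_0Z(t,0)^\dagger+2\int_0^tZ(t,s)G^+(s)Z(t,s)^\dagger ds .
\]
The same formula holds for $\tilde\rho$, with $I-\rho_0^j$ and $G^-$. Thus the Pauli bounds and the support are preserved. The coefficients are bounded and Lipschitz in $L^\infty$, so the map is a contraction on a time interval depending only on $j$. Iteration gives $\rho^j$. The formula also gives $\rho^j,\tilde\rho^j\ge j^{-6}e^{-C_jt}I$ on $|p|\le j$.

The measure $B_jdp_1dp_2d\omega$ is invariant under $1\leftrightarrow2$, $3\leftrightarrow4$ and $(1,2)\leftrightarrow(3,4)$. The average of $J$ over $1\leftrightarrow 2$ is $\frac12(a^+-a^-)I$. Also $\int(W*\bar\sigma)\times\bar\sigma\,dp=0$, since $W$ is even. The conservation laws follow.

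The commutator does not change $S$. Expand each $\rho_i$ in its eigenvalues $\lambda_i$ and rank one eigenprojections $P_i$. Put $y^+=\lambda_3\lambda_4(1-\lambda_1)(1-\lambda_2)$ and $y^-=\lambda_1\lambda_2(1-\lambda_3)(1-\lambda_4)$. The same symmetries give
\[
\frac{dS}{dt}=\int\Tr\big(Q_j(\log\tilde\rho-\log\rho)\big)
=\frac14\int B_j\sum(P_1|P_2)(P_3|P_4)(y^+-y^-)\log\frac{y^+}{y^-}.
\]
Now $\sum(P_1|P_2)(P_3|P_4)y^\pm=a^\pm$, and $(y^+-y^-)\log(y^+/y^-)$ is convex and homogeneous of degree one. This proves \eqref{H}. $\square$

\begin{lemma}
Let $u^n,v^n,w^n$ converge weak-$*$ in $L^\infty(\R^3)$ to $u,v,w$, and let $i,k,l\in\{1,2,3,4\}$ be distinct. Then $u^n(p_i)v^n(p_k)w^n(p_l)$ converges to $u(p_i)v(p_k)w(p_l)$ weak-$*$ in $L^\infty(dp_1dp_2d\omega)$.
\end{lemma}
\pf By symmetry we may take $(i,k,l)=(1,3,4)$. Products $\phi(p_1)\phi'(p_3)\phi''(p_4)$ of functions in $C_c$ span a dense subspace of $L^1(dp_1dp_2d\omega)$. So it suffices to pass to the limit in $\int u^nQ^+(v^n,w^n)dp_1$ for sequences with a common compact support, where $Q^+(v,w)=\int v_3w_4\,dp_2d\omega$. The identity $\int\phi\,Q^+(v,w)=\int v_1w_2\phi_3$ shows that $Q^+(v^n,w^n)$ converges weakly to $Q^+(v,w)$. The convergence is strong in $L^2$ by the regularity theorem for the gain term, in the form [BD]:
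$\|\nabla Q^+(v,w)\|_{L^2}\le C\|\jb pv\|_{L^2}\|\jb pw\|_{L^2}$. $\square$

\medskip
\noindent\underline{End of proof of Theorem 1.1.}
The entropy density lies between $0$ and $|p|f+2e^{-|p|}$. Hence the integral in \eqref{H} is bounded uniformly in $j$ and $t$.

Under the Pauli bounds $|J|\le C(a^++f_2)$. Indeed the second term of $J$ is $O(f_2)$, and so is the first when $f_2\ge\frac12$. When $f_2<\frac12$ we have $\tilde\rho_2^\flat\ge\frac12I$, so that $|[\tilde\rho_1,\tilde\rho_2^\flat]_+|\le2\Tr\tilde\rho_1\le4(\tilde\rho_1|\tilde\rho_2)$. Since $a^-\le2f_2$, the bounded cubic polynomial $\Pi=\Tr J+3f_2$ satisfies, for every $\ell>1$,
\[
c|J|\le\Pi\le(2\ell+3)f_2+\frac1{\log\ell}(a^+-a^-)\log\frac{a^+}{a^-}.
\]
Let $\int'$ denote integration in all variables over $t\le T$, $|p_1|\le R$. By iii) and the energy bound, $\int'1_{|z|>n}Bf^j_2\to0$ as $n\to\infty$, uniformly in $j$. Taking $\ell$ large, we see that the same is true of $\int'1_{|z|>n}B_j\Pi(\rho^j)$. On bounded sets of $z$ we use i). With $B^n=\min(B,n)1_{|z|\le n}$ this gives
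\begin{equation}\label{tail}
\lim_{n\to\infty}\limsup_{j\to\infty}\int'(B_j-B^n)\Pi(\rho^j)=0 .
\end{equation}
In particular $Q_j(\rho^j)$ is locally equi-integrable. So is the commutator term, because $\int f^jdp$ is bounded in $L^\infty_tL^{5/3}_x$.

Along a subsequence, therefore, $\rho^j(t)\to\rho(t)$ weak-$*$ for every $t$, and the limit is weak-$*$ continuous. By the averaging lemma [GLPS], if $\rho^j$ and $D\rho^j$ are locally equi-integrable, then $\int\rho^j\phi\,dp$ is relatively compact in $L^1_{loc}(dtdx)$ for each $\phi\in C_c^\infty$. So we may also assume that $\rho^j(t,x,\cdot)\to\rho(t,x,\cdot)$ weak-$*$ for a.e.\ $(t,x)$.

With the energy bound this gives $W*\bar\sigma^j\to W*\bar\sigma$ in $L^1_{loc}$, and the commutator term converges. By Lemma 2.2 and dominated convergence, $B^nJ(\rho^j)$ and $B^n\Pi(\rho^j)$ converge weakly to $B^nJ(\rho)$ and $B^n\Pi(\rho)$. Apply this to $B^{n'}-B^n$ and let $n'\to\infty$. Then \eqref{tail} yields $\int'(B-B^n)\Pi(\rho)\to0$. Hence $\int'B|J(\rho)|<\infty$, and $Q_j(\rho^j)\to Q(\rho)$ in distributions.

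The conservation of mass, momentum and magnetization passes to the limit by the energy bound, and the energy inequality follows by lower semicontinuity. The entropy is concave, and its contribution from large $|p|$ is uniformly small. So $S(\rho(t))\ge\limsup S(\rho^j(t))\ge\liminf S(\rho_0^j)\ge S(\rho_0)$, the last step by Fatou's lemma. $\square$

\section{Proof of Theorem 1.2.}

Write $h=b+W*\bar\sigma$ for the spin part of $H$. We first derive a necessary condition on data that are fully polarized somewhere.

\begin{lemma}
Let $\rho_0\in C_c^\infty$ be admissible. Suppose that near $(x_0,p_0)$ it equals a projection $P=\frac12(I+n(p)\cdot\sigma)$, with $|n|=1$. If \eqref{full} has an admissible solution with this initial value, then at $t=0$ and $(x_0,p_0)$
\begin{equation}\label{nec}
\sum_k\partial_{x_k}h\cdot\partial_{p_k}n\le C\,\bar B*f_0 ,
\end{equation}
with an absolute constant $C$.
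\end{lemma}
\pf Take $0\le\phi\in C_c^\infty$ supported where $\rho_0=P$, and put $\Psi=\phi P$. Up to terms of size $O(f_2)$, the matrix $J$ equals $(\rho_3|\rho_4)\tilde\rho_1\ge0$. Hence $\Tr(PJ)\ge-Cf_2$. Since $\Tr(P\rho)\le1=\Tr(P\rho_0)$, the equation gives
\begin{equation}\label{test}
0\ge\int\Tr\Psi(\rho(t)-\rho_0)\,dxdp\ge\int_0^t\Big(\mathcal T(s)-C\int\phi\,\bar B*f(s)\,dxdp\Big)ds,
\end{equation}
where
\[
\mathcal T=\int\Tr\Big(\rho\,p\cdot\nabla_x\Psi+\tfrac12[\nabla_pH,\rho]_+\cdot\nabla_x\Psi-\tfrac12[\nabla_xH,\rho]_+\cdot\nabla_p\Psi-i[H,\rho]\Psi\Big)dxdp .
\]
The Pauli bounds give $|\rho-P|^2\le\Tr\rho-2\Tr(P\rho)+1$. The right side is affine in $\rho$ and vanishes at $\rho=P$. So weak continuity implies that $\rho(s)\to P$ strongly in $L^{q/(q-1)}(\operatorname{supp}\phi)$ as $s\to0$. By weak continuity and the energy bound, $H(s)\to H(0)$ in distributions, and hence weakly in $W^{1,q}_{loc}$. Thus $\mathcal T(s)\to\mathcal T(0)$. The last integral in \eqref{test} is also continuous at $s=0$, because $\bar B*\phi$ is locally bounded and $o(|p|^2)$.

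Divide \eqref{test} by $t$ and let $t\to0$. This gives $\mathcal T(0)\le C\int\phi\,\bar B*f_0$. Integrate by parts in $\mathcal T(0)$, and use $\nabla_xP=0$, $\Tr(P[H,P])=0$ and $[P,\partial P]_+=\partial P$. The result is
\[
\mathcal T(0)=\tfrac12\sum_k\int\phi\Tr(\partial_{x_k}H\,\partial_{p_k}P)=\tfrac12\sum_k\int\phi\;\partial_{x_k}h\cdot\partial_{p_k}n .
\]
It remains to let $\phi$ concentrate at $(x_0,p_0)$. $\square$

\medskip
\noindent\underline{End of proof of Theorem 1.2.}
There is an admissible function in $C_c^\infty$ with $\nabla_xh\not\equiv0$. If $b$ is not constant, take $0$. Otherwise take $\frac12\phi(p)(I+\sigma_3\cos2\pi x_1)$ with $0\le\phi\le1$ and $W*\phi\not\equiv0$. Since $h$ is affine in $\rho$, convex combinations show that such functions are dense in $L^1$ among the admissible ones.

Let $\rho^0$ be one of them, with $v:=\partial_{x_k}h(x_0,p_0)\ne0$. For a unit vector $v'\perp v$ and $0<r<1$ set
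\begin{equation}\label{n}
n(p)=v'\cos\frac{(p-p_0)_k}r+\frac v{|v|}\sin\frac{(p-p_0)_k}r,\qquad P=\tfrac12(I+n\cdot\sigma).
\end{equation}
Let $0\le\chi(p)\le1$ be smooth, equal to one near $p_0$, and supported in $|p-p_0|\le r$. Then $\rho_0=(1-\chi)\rho^0+\chi P$ is admissible, and within $O(r^3)$ of $\rho^0$ in $L^1$. The field $\nabla_xh$ changes by $O(r^3)$. So the left side of \eqref{nec} is $|v|/r+O(r^2)$, while by i) the right side is bounded independently of $r$. For small $r$ there is thus no admissible solution. $\square$

\section{Proof of Theorem 1.3.}

After a unitary conjugation, $\Lambda=\operatorname{diag}(\lambda_+,\lambda_-)$ and $F=\operatorname{diag}(F_+,F_-)$. Put
\[
M=(F\tilde F)^{1/2},\qquad w=(\tfrac12\Tr M^2)^{-1/2}.
\]
Then $w$ is comparable to $e^{\beta|p|^2/4}$, and $|\partial^\alpha w|\le C\jb p^{|\alpha|}w$. Integration by parts in $\int|g|^2\operatorname{div}_p(pe^{\beta|p|^2/2})$ gives $\|\jb pg\|_k\le C\|g\|_{k+1}$. Consequently $\|wg\|_{H^k}\le C\|g\|_k$, and $X^{k+1}\subset X^k$ is compact. We write $X^\infty=\bigcap X^k$. The symbols $\|\cdot\|$ and $\jb{\cdot,\cdot}$ refer to $L^2$.

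Let $H_0[g]$ be the mean field with interactions $U_0,W_0$. In both cases (a) and (b),
\begin{equation}\label{H0}
[H_0[F],g]=[H_0[g],F]=0,\qquad w\big(p\cdot\nabla_xg+\{H_0[g],F\}\big)=p\cdot\nabla_x\cP(wg),
\end{equation}
where $\cP u=u+\beta w^{-1}H_0[u/w]$. On each of the four Pauli components, $\cP$ acts on $L^2(\R^3)$ by $u\mapsto u+\kappa w^{-1}\int u/w$, with $\kappa=2\beta U_0$ or $2\beta W_0$. Since $n_F=2\beta\int w^{-2}$, the hypotheses say that $\cP$ is positive definite.

The first task is to gain half an $x$-derivative on velocity averages, in a way that survives matrix valued perturbations of the transport. Let $\zeta=(\xi,\eta)$ be dual to $(x,p)$, and $e=\xi/|\xi|$. Let $\psi$ be the odd function with $\psi'(s)=\max(1-|s|,0)$. With $s=2e\cdot\eta/\jb\eta$, define
\[
m_0(e,\eta)=\psi(s)\Big(2-\frac1{\jb\eta}\Big),\qquad
d(\xi,\eta)=|\xi|\Big(\frac{\psi'(s)}{\jb\eta}+\frac1{4\jb\eta^2}\Big).
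\]
For $R\ge1$ set
\[
m(\zeta)=\frac{|\xi|}{\jb\zeta}\,R\,m_0(e,\eta/R),\qquad\Omega_R(\zeta)=1+d(\xi,\eta/R),\qquad\Omega=\Omega_1 .
\]

\begin{lemma}
With constants depending on $R$, the functions $m$ and $\nabla m$ are bounded, $\Omega_R$ is comparable to $\Omega$, and
\begin{align}
&\xi\cdot\nabla_\eta m\ge\Omega_R-C,\label{m1}\\
&|m(\zeta)-m(\zeta')|\,|\zeta'|\le C\jb{\zeta-\zeta'}^5\,\Omega(\zeta)^{1/2}\Omega(\zeta')^{1/2}.\label{m2}
\end{align}
\end{lemma}
\pf We have $|\nabla_\eta s|\le2/\jb\eta$, and $e\cdot\nabla_\eta s\ge3/(2\jb\eta)$ when $|s|\le1$. Also $|\psi|\le\frac12$ and $\psi'+s\psi\ge\frac12$. Therefore
\[
\xi\cdot\nabla_\eta m_0\ge|\xi|\Big(\frac{3\psi'}{2\jb\eta}+\frac{s\psi}{2\jb\eta^2}\Big)\ge d,\qquad|\xi||\nabla_\eta m_0|\le4d,\qquad|\xi||\nabla_\xi m_0|\le C .
\]
Replacing $\eta$ by $\eta/R$ changes $s$ by $O(\jb\eta^{-2})$. As $\psi'$ is Lipschitz, $\Omega_R$ and $\Omega$ are comparable. The gradient of $|\xi|/\jb\zeta$ is $O(\jb\zeta^{-1})$, and
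\begin{equation}\label{cut}
0\le|\xi|\big(1-|\xi|/\jb\zeta\big)\le\jb\eta .
\end{equation}
This gives \eqref{m1}, and also $\jb\zeta|\nabla m|\le C\Omega\le C\jb\zeta$. Finally $|\nabla_\eta d|\le C|\xi|\jb\eta^{-2}$ and $|\nabla_\xi d|\le C$. Moving first $\eta$ and then $\xi$, we get $\Omega(\zeta)\le C\jb{\zeta-\zeta'}^3\Omega(\zeta')$. Integration of $\nabla m$ from $\zeta'$ to $\zeta$ now gives \eqref{m2}. $\square$

\medskip
Let $Y$ be the space with norm $\|u\|_Y^2=\|\jb p^{1/2}u\|^2+\|\Omega^{1/2}\hat u\|^2$, and $Y^*$ its dual. Since $c\jb\xi\jb\eta^{-2}\le\Omega\le C\jb\xi$,
\begin{equation}\label{av}
c\|u\|_{H^{1/2}_xH^{-1}_p}\le\|u\|_Y\le\|\jb p^{1/2}u\|+C\|u\|_{H^{1/2}_xL^2_p}.
\end{equation}
Let $\Gamma=G^++G^-$, computed as in \eqref{G} from $B$ and $F$, and put $\nu u=[\Gamma,u]_+$. With $z=p_2-p_1$ as variable of integration, all $p_i-p_1$ are independent of $p_1$. Hence derivatives of collision integrals, in $p$ as well as in $x$, obey Leibniz' rule and do not fall on $B$. In particular $|\partial^\alpha\Gamma|\le C\jb p$. Since $\tilde F\ge cI$, also $\Gamma\ge c\jb pI$.

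Let $A=(A_1,\dots,A_6)$ be functions of $(t,x,p)$ whose values are self-adjoint operators on matrices. If $A=\int e^{i\zeta\cdot(x,p)}d\hat A(\zeta)$, put $\|A\|_{\mathcal A}=\int\jb\zeta^5d|\hat A|$.

\begin{lemma}
There are $\delta_0>0$ and a quadratic form $\mathcal E(u)$, equivalent to $\|u\|^2$, with the following property. If $\|A\|_{\mathcal A}\le\delta_0$, $u/w$ is Lipschitz in $t$ with values in $X^2$, and
\[
\partial_tu+p\cdot\nabla_x\cP u+A\cdot\nabla_{x,p}u+\nu u=r,
\]
then
\[
\frac d{dt}\mathcal E(u)+c\|u\|_Y^2\le C\|r\|_{Y^*}^2+C\|(\cP-1)u\|^2 .
\]
The same holds, with constants independent of $n\ge0$, if $\cP-1$ is replaced by $0$ for $|\xi|>n$.
\end{lemma}
\pf By density we may compute with Schwartz functions. We use the same letter for a symbol and its Fourier multiplier.

Consider first the flow $\partial_tu+p\cdot\nabla_x\cP u=0$, which conserves $\jb{\cP u,u}$. At a frequency $\xi\ne0$ it reads $\partial_tu=-i|\xi|\cL u$ on $L^2(\R^3)$, with $\cL=(e\cdot p)\cP$. Using \eqref{cut} and the fact that $\cP-1$ has a Schwartz kernel, we find
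\begin{equation}\label{mor}
\frac d{dt}\jb{mu,u}\le-\int(\xi\cdot\nabla_\eta m)|\hat u|^2d\eta+|\xi|\jb{\cC_Ru,u}+C\|u\|^2 .
\end{equation}
Here $C$ depends on $R$, and $\cC_R$ is the self-adjoint finite rank operator given by
\[
\jb{\cC_Ru,u}=2\re\jb{-iRm_0(e,\eta/R)\,(e\cdot p)(\cP-1)u,u}.
\]
As $R\to\infty$, $Rm_0(e,\eta/R)$ tends to $2e\cdot\eta$ and is bounded by $4|\eta|$. So $\cC_R$ converges, in the norm of operators $H^{-1}\to H^1$, to a finite rank operator $\cC$ with Schwartz kernel.

We remove $\cC$ by averaging. The operator $\cL$ is self-adjoint for the scalar product $\jb{\cP\cdot,\cdot}$, and it has no eigenvalue. Indeed, $\cL u=0$ gives $\cP u=0$. If $\cL u=\lambda u$ with $\lambda\neq0$ real, then each component of $u$ is a multiple of $w^{-1}(e\cdot p)/(e\cdot p-\lambda)$, which is not in $L^2$. The RAGE theorem [CFKS, Theorem 5.8] states that the time averages of a compact operator, under a unitary group without eigenvectors, tend to zero in norm. Apply it to $\cP^{-1}\cC$, and note that the $L^2$-adjoint of $\cL$ is $\cL^*=\cP\cL\cP^{-1}$. We can thus fix $\tau$ such that $\|\bar\cC\|\le\frac1{16}$, where
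\[
\bar\cC=\frac1\tau\int_0^\tau e^{it\cL^*}\cC e^{-it\cL}dt .
\]
Set
\[
\cN=\int_0^\tau\Big(1-\frac t\tau\Big)e^{it\cL^*}\cC e^{-it\cL}dt .
\]
The operator $\cL^*-e\cdot p$ has a Schwartz kernel, so by Duhamel's formula $\bar\cC$ and $\cN$ have Schwartz kernels too. Along the flow, integration by parts gives
\[
\frac d{dt}\jb{\cN u,u}=|\xi|\jb{(\bar\cC-\cC)u,u}.
\]
As $R\to\infty$, the operator $\jb{\eta/R}(\cC_R-\cC+\bar\cC)\jb{\eta/R}$ converges in norm to $\bar\cC$. Fix $R$ such that its norm is at most $\frac18$. By rotation invariance $\tau$ and $R$ do not depend on $e$. Since $\Omega_R\ge\frac14|\xi|\jb{\eta/R}^{-2}$, \eqref{m1} and \eqref{mor} give
\begin{equation}\label{mor2}
\frac d{dt}\jb{(m+\cN)u,u}\le-\frac12\|\Omega_R^{1/2}\hat u\|^2+C\|u\|^2 .
\end{equation}
For $\xi=0$, and at frequencies where $\cP-1$ is replaced by $0$, this holds with $\cN=0$. We sum over $\xi$.

For small $\theta>0$ define
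\[
\mathcal E(u)=\jb{\mathcal Mu,u},\qquad\mathcal M=\cP+\theta(m+\cN)=1+\theta m+\mathcal J .
\]
The operator $\mathcal J$ is a multiplier in $x$, with uniformly Schwartz kernels in $p$. Since $\nabla_\eta m$ is bounded, $m$ is bounded on $L^2$ with the weight $\jb p$, and by interpolation with the weight $\jb p^{1/2}$. By \eqref{av}, $\mathcal M$ is therefore bounded on $Y$, and $r$ contributes at most $C\|r\|_{Y^*}\|u\|_Y$ to $d\mathcal E/dt$. The contribution of $\nu$ is at most
\[
-(c-C\theta)\|\jb p^{1/2}u\|^2+C\|u\|\,\|(\cP-1)u\| .
\]
Fix $\theta$ so small that $\mathcal E$ is equivalent to $\|u\|^2$, and that the first term here absorbs $\theta C\|u\|^2$ from \eqref{mor2}. Together they leave a dissipation $c\|u\|^2_Y$.

It remains to consider $A$. As its values are self-adjoint,
\[
2\re\jb{A\cdot\nabla u,(1+\theta m)u}=\theta\jb{[m,A]\cdot\nabla u,u}-\jb{(\operatorname{div}A)(1+\theta m)u,u}.
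\]
By \eqref{m2} and Young's inequality, this is bounded by $C\|A\|_{\mathcal A}\|u\|_Y^2$. Multiplication by $A$ has norm at most $C\|A\|_{\mathcal A}$ on $H^{1/2}_xH^2_p$. So by \eqref{av}
\[
|\jb{A\cdot\nabla u,\mathcal Ju}|\le C\|u\|_{H^{1/2}_xH^{-1}_p}\|A\mathcal Ju\|_{H^{1/2}_xH^2_p}\le C\|A\|_{\mathcal A}\|u\|_Y^2 .
\]
Both terms are absorbed when $\delta_0$ is small. $\square$

\medskip
Let $\|g\|_{k,+}$ and $\|g\|_{k,-}$ be the $\ell^2$-sums over $|\alpha|\le k$ of $\|w\partial^\alpha g\|_Y$ and $\|w\partial^\alpha g\|_{Y^*}$, respectively. Write $\tn H=\tn U+\tn W$. In the first inequality of the next lemma, the derivative lost by the bracket is shared between two velocity averages.

\begin{lemma}
The mean field satisfies
\begin{align}
&\|\{H[g],g'\}\|_{0,-}\le C\tn H\,\|g\|_{0,+}\|g'\|_5,\label{b1}\\
&\|\{H[g],g'\}\|_0\le C\tn H\,\|g\|_3\|g'\|_1,\qquad\|\nabla H[g]\|_{\mathcal A}\le C\tn H\,\|g\|_8.\label{b2}
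\end{align}
Let $\mathcal Q$ be one of the bilinear or trilinear terms of $Q$. Let $g$ be any one of its arguments, and let $g'$ run over the others. Then
\begin{equation}\label{b3}
\|\jb p^{-1/2}\mathcal Q\|_0\le C\|\jb p^{1/2}g\|_0\prod\|g'\|_4 .
\end{equation}
The bilinear term $[H[\cdot],\cdot]$ obeys the same bound with a factor $\tn H$.
\end{lemma}
\pf The components of $H[g]$ have the form $\int e^{ip\cdot y}g_y(x)d\mu(y)$, where $g_y=\int e^{-iq\cdot y}g(x,q)dq$ for a component of $g$. The bounds \eqref{b2}, and the one for the commutator, follow from Sobolev's inequality in $x$ and $\sum\jb\xi^{-4}<\infty$.

For \eqref{b1}, pair $w\{H[g],g'\}$ with $v\in Y$. By \eqref{av},
\[
\|g_y\|_{H^{1/2}}\le C\jb y\|g\|_{0,+},\qquad
\Big\|\int e^{ip\cdot y}(w\nabla_pg')v\,dp\Big\|_{H^{1/2}}\le C\jb y\|w\nabla_pg'\|_{H^3_xH^1_p}\|v\|_Y .
\]
Since $\nabla_x$ maps $H^{1/2}$ to $H^{-1/2}$, this bounds the term with $\nabla_xH$. The term with $\nabla_pH$ is at most $C\int|y|\,\|g_y\|\,d|\mu|\;\|w\nabla_xg'\|_{L^\infty_xL^2_p}\|v\|$.

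For \eqref{b3} we work at fixed $x$. The norm $\|g'\|_4$ controls $wg'$ in $L^\infty$, and $\jb p^{1/2}wg'$ in $L^\infty_xL^2_p$. We shall use Carleman's formula
\begin{equation}\label{car}
\int|p_1-p_2|\,\Phi\,dp_2d\omega=4\int\frac{dp_3}{|p_3-p_1|}\int_{p_4-p_1\perp p_3-p_1}\Phi\,dp_4,\qquad p_2=p_3+p_4-p_1 .
\end{equation}
Each monomial of $J$ contains factors at $p_i$ and $p_j$, where $(i,j)=(1,2)$ or $(3,4)$. It has at most one further factor, at a point $p_l$ of the other pair. Let $u,u'$ be $w$ times the moduli of the first two factors. Let $a$ be the modulus of the third, or $a=1$ if there is none. Since $w_1\le Cw_iw_j/w_2$, we have to bound, for $v\ge0$,
\[
\mathcal I=\int Bv_1w_2^{-1}u_iu'_ja_l\,dp_1dp_2d\omega .
\]
By the Cauchy--Schwarz inequality and $B\le C\jb{p_i}\jb{p_j}$,
\[
\mathcal I^2\le C\|\jb p^{1/2}u\|^2\|\jb p^{1/2}u'\|^2\int Bv_1^2w_2^{-2}a_l^2 .
\]
This suffices unless $a=|g|$ and $l\ne2$. If $l=1$, bound $u$ and $u'$ by their suprema. If $l=3$, and symmetrically if $l=4$, use \eqref{car} to get
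\[
\mathcal I^2\le\sup u'^2\int Bv_1^2w_2^{-1}\int Bu_1^2a_3^2w_2^{-1}
\le C\sup u'^2\,\|\jb p^{1/2}v\|^2\int\frac{u_1^2a_3^2}{|p_1-p_3|}dp_1dp_3 .
\]
The last integral is at most $C(\sup u^2+\|u\|^2)\|a\|^2$. $\square$

\medskip
Let $L=-\nu+K$ be the linearization of $Q$ at $F$. By an {\it invariant} we mean a function $\varphi=\varphi_0+(\varphi_1\cdot p+\varphi_2|p|^2)I$, with $\varphi_0$ hermitean, $\varphi_1\in\R^3$ and $\varphi_2\in\R$.

\begin{lemma}
The operator $K$ is bounded on every $X^k$, and for every $\epsilon>0$
\begin{equation}\label{comp}
\|Kg\|_{N,-}+\sum_{|\alpha|\le N}\|(\cP-1)w\partial^\alpha g\|\le\epsilon\|g\|_{N,+}+C_\epsilon\|g\|_0 .
\end{equation}
For hermitean $g=M\varphi M$ we have $\int\Tr(\varphi Lg)dp\le0$. Equality holds only if $\varphi$ is an invariant, and then $Lg=0$.
\end{lemma}
\pf By Leibniz' rule, $\partial^\alpha Kg$ is a sum of terms $K'\partial^{\alpha'}g$ with $\alpha'\le\alpha$, where
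\[
|K'g|\le C\int B\big(e^{-\beta|p_4|^2/3}|g_3|+e^{-\beta|p_1|^2/3}|g_2|\big)dp_2d\omega .
\]
We argue as in Grad's classical estimate. Put $\ell=|p_3-p_1|$ and $y=p_1\cdot(p_3-p_1)/\ell$. By \eqref{car}, the first part of $wK'w^{-1}$ has a kernel bounded by
\[
C\ell^{-1}\exp\big(-\beta y^2/3-\beta(2y\ell+\ell^2)/4\big)\le C\ell^{-1}e^{-c\ell^2}.
\]
The second part obeys the last bound with $\ell=|p_2-p_1|$. So $wK'w^{-1}$ is bounded on $L^2(\R^3)$, and $\jb p^{-1/2}wK'w^{-1}$ is a norm limit of Hilbert--Schmidt operators. It is then a norm limit of finite rank operators with kernels in $C_c^\infty$, and so is $\cP-1$. By \eqref{av} and Rellich's theorem such operators are compact from $Y$ to $L^2(\T^3\times\R^3)$. Ehrling's lemma gives \eqref{comp}.

By \eqref{Q}, $L$ preserves the diagonal and the off-diagonal matrices. For diagonal $\rho$,
\begin{equation}\label{diag}
Q_\pm=2\int B\big(\rho_{3\pm}\rho_{4\mp}\tilde\rho_{1\pm}\tilde\rho_{2\mp}-\tilde\rho_{3\pm}\tilde\rho_{4\mp}\rho_{1\pm}\rho_{2\mp}\big)dp_2d\omega .
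\end{equation}
So the diagonal part of $\varphi$ contributes
\[
-\int BF_{1+}F_{2-}\tilde F_{3+}\tilde F_{4-}(\varphi_{1+}+\varphi_{2-}-\varphi_{3+}-\varphi_{4-})^2 .
\]
If this vanishes, the change $\omega\to-\omega$ shows that $\varphi_+-\varphi_-$ is constant. Then $\varphi_+$ is a classical collision invariant.

For off-diagonal $g$, the factors $(\rho_3|\rho_4)$ and $(\tilde\rho_3|\tilde\rho_4)$ have no linear part, and the linear part of $[\rho_1,\rho_2^\flat]_+$ is $g_1\Tr F_2-g_2\Tr F_1$. Let $\mu=M_+M_-$, so that $g=\mu\varphi$, and let $Z=\lambda_+\lambda_-E_1E_2$. From \eqref{eq},
\[
(F_3|F_4)=Z(\tilde F_3|\tilde F_4),\qquad Z\Tr\tilde F_2+\Tr F_2=\mu_2\Theta,\qquad
\Theta=\sum_\pm\frac{(\lambda_\mp/\lambda_\pm)^{1/2}}{\tilde F_{1\pm}\tilde F_{2\pm}} .
\]
Since $\Theta$ is symmetric in $p_1$ and $p_2$,
\[
Lg=-\frac12\int B(\tilde F_3|\tilde F_4)\,\Theta\,\mu_1\mu_2\,\big(\varphi(p_1)-\varphi(p_2)\big)dp_2d\omega .
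\]
The corresponding form is non-positive, and vanishes only for constant $\varphi$. $\square$

\medskip
From now on $\tn{H-H_0}\le\delta$, and $F'$ denotes an equilibrium whose parameters are within $\delta$ of those of $F$. For small $\delta$ we have $F'\in X^\infty$ and $\|F'-F\|_{N+5}\le C\delta$. Consider the linear problem
\begin{equation}\label{lin}
Dg+\{H_0[g],F\}+\{\bar H,g\}-Lg=r,\qquad g(0)=g_0,
\end{equation}
where either $\bar H=0$, or $\bar H=H[F'+\bar g]$ with $\sup_t\|\bar g\|_N\le\delta$ and $\int_0^T\|\bar g\|^2_{N,+}dt\le1$.

\begin{lemma}
Let $\delta$ be small, $g_0\in X^\infty$ and $\bar g,r\in C([0,T];X^\infty)$. Then \eqref{lin} has a solution in $C^1([0,T];X^\infty)$. For $k=0$ and $k=N$, with constants independent of $T$ and $\delta$,
\begin{equation}\label{est}
\begin{split}
&\|g(t)\|_k^2+\int_0^te^{-c(t-s)}\|g\|_{k,+}^2ds\\
&\qquad\le Ce^{-ct}\|g_0\|_k^2+C\int_0^te^{-c(t-s)}\big(\|g\|_0^2+\|r\|_{k,-}^2\big)ds .
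\end{split}
\end{equation}
For $k=0$ this holds for every solution that is Lipschitz in $X^2$, without the extra smoothness of $g_0,\bar g,r$.
\end{lemma}
\pf Write $\{\bar H,u\}=A\cdot\nabla u$. Since $H_0[F']$ is constant, \eqref{b2} gives $\|A\|_{\mathcal A}\le C\delta$. For $\alpha=(\alpha_x,\alpha_p)$ with $|\alpha|\le k$, the function $u_\alpha=w\partial^\alpha g$ solves the equation of Lemma 4.2, by \eqref{H0}. Its right side is $w\partial^\alpha(r+Kg)$ plus three kinds of terms.

The first is $(A\cdot\nabla w)u_\alpha/w$. Its $Y^*$-norm is at most $C\delta\|u_\alpha\|_Y$.

The second comes from commuting $\partial^\alpha$ with $p\cdot\nabla_x$, $\nu$ and $\{H_0[\cdot],F\}$. By \eqref{b1} and the bounds on $\Gamma$, its $Y^*$-norm is at most $C\sum\|u_{\alpha'}\|_Y$, summed over $|\alpha'|\le k$ with $|\alpha'_p|<|\alpha_p|$.

The third consists of the terms $w\{\partial^{\alpha'}\bar H,\partial^{\alpha''}g\}$ with $\alpha'+\alpha''=\alpha$ and $\alpha'\ne0$. It is absent for $k=0$. For $k=N$ use \eqref{b1} if $|\alpha''|\le N-5$. Otherwise $|\alpha'|\le4$, and we use \eqref{b2}. The $Y^*$-norm is at most $C(\delta+\|\bar g\|_{N,+})\|g\|_N$.

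Let $\mathcal E_k=\sum\vartheta^{|\alpha_p|}\mathcal E(u_\alpha)$. A small $\vartheta>0$ absorbs the second kind of terms. Then apply \eqref{comp} if $k=N$, and take $\delta$ small. This gives
\[
\frac d{dt}\mathcal E_k+c\|g\|_{k,+}^2\le C\big(\|g\|_0^2+\|r\|_{k,-}^2+\|\bar g\|_{N,+}^2\mathcal E_k\big),
\]
and \eqref{est} follows from Gronwall's lemma.

For smooth $\bar g$ and any $k$, the third kind of terms is at most $C(k,\bar g)\|g\|_k$. So the same computation bounds $g$ in every $X^k$ on $[0,T]$. It also applies if $K$ is dropped, and if $\{H_0[g],F\}$ is restricted to $|\xi|\le n$, uniformly in $n\ge0$. The operator $D+\{\bar H,\cdot\}+\nu$ is symmetric hyperbolic, with smooth coefficients and bounded speed of propagation in $p$. Its Cauchy problem is thus solvable for data in $C_c^\infty$, and by density in $X^\infty$. The operator $K$ and the restricted term are bounded on each $X^k$, and are added by Duhamel's formula. Finally let $n\to\infty$. $\square$

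\medskip
Let $\mathcal S(t)$ be the solution operator of \eqref{lin} for $\bar H=0$ and $r=0$. The {\it moments} of $g$ are the integrals $\int\Tr(\varphi g)dxdp$, with $\varphi$ in the eight-dimensional space of invariants.

\begin{lemma}
There is a bounded function $\epsilon(t)$, tending to $0$ as $t\to\infty$, such that $\|\mathcal S(t)g_0\|_0\le\epsilon(t)\|g_0\|_N$ for all hermitean $g_0\in X^N$ with vanishing moments.
\end{lemma}
\pf Write $g=\mathcal S(t)g_0=M\varphi M$. In both cases (a) and (b) the equation is
\[
\partial_tg+M\,p\cdot\nabla_x(\varphi+\beta H_0[g])\,M=Lg ,
\]
and it conserves the moments. The form $\mathcal F(g)=\int\Tr g(\varphi+\beta H_0[g])dxdp$ is equivalent to $\|g\|_0^2$, since $\cP$ is positive definite. (Its scalar analogue is used in [Br].) As $\int Lg\,dp=0$,
\[
\frac d{dt}\mathcal F(g)=2\int\Tr(\varphi Lg)\,dxdp\le0 .
\]
So $\mathcal S(t)$ is uniformly bounded on $X^0$, and then by \eqref{est} on $X^N$. The orbit of $g_0$ is therefore precompact in $X^0$.

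Let now $g$ be the solution starting from a limit point of this orbit as $t\to\infty$. Then $\mathcal F(g)$ is constant. By Lemma 4.4, $\varphi$ is an invariant for each $(t,x)$, and
\[
\partial_t\varphi+p\cdot\nabla_x(\varphi+\beta H_0[g])=0 .
\]
We compare powers of $p$. The cubic terms give $\nabla_x\varphi_2=0$. The quadratic terms, integrated over $\T^3$, give $\partial_t\varphi_2=0$. Then $\nabla_x\varphi_1$ is antisymmetric, and so vanishes by periodicity. In the same way the linear terms give $\partial_t\varphi_1=0$ and $\nabla_x(\varphi_0+\beta H_0[g])=0$. Thus $\mathcal F(\partial_{x_k}g)=0$ for each $k$, and $g$ is independent of $x$. Its moments vanish, so $\int\Tr(\varphi M\varphi M)dp=0$ and $g=0$.

Hence $\mathcal S(t)g_0\to0$ in $X^0$. The convergence is uniform for $\|g_0\|_N\le1$, because that ball is precompact in $X^0$. $\square$

\medskip
\noindent\underline{End of proof of Theorem 1.3.}
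The function $\rho=F'+g$ solves \eqref{full} exactly when $g$ solves \eqref{lin} with $\bar g=g$ and $r=\cR(g)$, where
\[
\cR(g)=Q(F'+g)-Lg-i\big[H[F'+g],F'+g\big]-\{H[g],F'\}+\{H_0[g],F\}.
\]
We have $\cR(0)=0$. By \eqref{H0}, each term linear in $g$ contains a factor $F'-F$ or $H-H_0$. In a derivative of order at most $N$ of a product, all factors but one carry at most $N/2\le N-4$ derivatives. So Lemma 4.3 gives
\begin{equation}\label{R}
\begin{aligned}
&\|\cR(g)\|_{N,-}\le C\delta\|g\|_{N,+}&&\text{if }\|g\|_N\le\delta,\\
&\|\cR(g)-\cR(g')\|_{0,-}\le C\delta\|g-g'\|_{0,+}&&\text{if }\|g\|_5,\|g'\|_5\le2\delta .
\end{aligned}
\end{equation}
It also shows that $\cR$ maps $X^\infty$ continuously into itself.

{\it Existence on $[0,T]$.} Put $|g|_k=\sup_{t\le T}\|g\|_k+(\int_0^T\|g\|_{k,+}^2dt)^{1/2}$. By \eqref{est} and Gronwall's lemma, solutions of \eqref{lin} satisfy
\begin{equation}\label{CT}
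|g|_k\le C_T\Big(\|g_0\|_k+\Big(\int_0^T\|r\|_{k,-}^2dt\Big)^{1/2}\Big),\qquad k=0,N .
\end{equation}
Take $\delta$ small compared with $1/C_T$, and let $4C_T\|g_0\|_N\le\delta$. Choose $g_0^n\in X^\infty$ with $\|g_0^n-g_0\|_N\le2^{-n}\|g_0\|_N$. Starting from $g^0=0$, let $g^{n+1}$ solve \eqref{lin} with $\bar g=g^n$, $r=\cR(g^n)$ and initial value $g_0^{n+1}$. By \eqref{R} and induction, $|g^n|_N\le4C_T\|g_0\|_N$.

The difference $g^{n+1}-g^n$ solves \eqref{lin} with $\bar g=g^n$ and
\[
r=\cR(g^n)-\cR(g^{n-1})-\{H[g^n-g^{n-1}],g^n\}.
\]
By \eqref{b1}, \eqref{R} and \eqref{CT}, $|g^{n+1}-g^n|_0\le\frac12|g^n-g^{n-1}|_0+C2^{-n}$. So $g^n$ converges in $C([0,T];X^0)$, and then in $C([0,T];X^{N-1})$. The limit is a solution with $|g|_N\le4C_T\|g_0\|_N$.

{\it Regularity and uniqueness.} By the equation, any solution in $L^\infty_tX^N$ is Lipschitz in $X^{N-2}$, continuous in $X^{N-1}$, and $C^1$ in $X^{N-3}$. In particular it is a $C^1$ function. Let $g'$ be another such solution with the same initial value. As long as $\|g'\|_5\le2\delta$, the estimate for differences gives $|g'-g|_0\le\frac12|g'-g|_0$. By continuity $g'=g$ on $[0,T]$.

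{\it Contraction at time $T$.} Suppose that the moments of $g_0$ vanish. The function $g-\mathcal S(t)g_0$ solves \eqref{lin} with $\bar H=0$, zero initial value and $r=\cR(g)-\{H[F'+g],g\}$. By \eqref{CT} and Lemma 4.6,
\[
\|g(t)\|_0\le(\epsilon(t)+C_T'\delta)\|g_0\|_N .
\]
Apply \eqref{est} with $k=N$ to the iterates and pass to the limit. This gives
\[
\|g(T)\|_N^2\le\Big(Ce^{-cT}+C\int_0^Te^{-c(T-s)}\epsilon(s)^2ds+C_T''\delta^2\Big)\|g_0\|_N^2 .
\]
The factor on the right is as small as we wish, if first $T$ is taken large and then $\delta$ small.

{\it Global existence and decay.} A variation of the parameters in \eqref{eq} changes $F$ to first order by $\tilde F\,d(E\Lambda)\,\tilde F$. These are exactly the functions $M\varphi M$ with $\varphi$ an invariant. Since $\int\Tr(\varphi M\varphi M)dp>0$ for $\varphi\neq0$, the moments are local coordinates on the equilibria near $F$. So each $\rho$ near $F$ has a nearby equilibrium $F[\rho]$ with the same moments, and
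\[
\|\rho-F[\rho]\|_N+\|F[\rho]-F'\|_N\le C_0\|\rho-F'\|_N
\]
for all $F'$ near $F$. Choose $T$ and $\delta$ so that $\|g(T)\|_N\le\|g_0\|_N/(2C_0)$ in the previous step. On $[nT,(n+1)T]$ use $F'=F^{(n)}:=F[\rho(nT)]$. Then $\|\rho(nT)-F^{(n)}\|_N$ is at least halved at each step, and
\[
\|F^{(n+1)}-F^{(n)}\|_N\le C2^{-n}\|\rho_0-F\|_N .
\]
For small $\varepsilon$ all smallness conditions persist. So the solution is global, $F^{(n)}$ converges to an equilibrium $F_\infty$, and the decay estimate holds with $\gamma=T^{-1}\log2$.

The conservation laws follow as in Lemma 2.1. Indeed the bracket is a divergence, and $\int p\Tr\{H,\rho\}dxdp=\int\Tr(\rho\nabla_xH)dxdp=0$ because $U$ and $W$ are even.

{\it The Pauli bounds.} Let $g=\rho-F$. We have $|g|\le C\varepsilon/w$, so always $\tilde\rho\ge cI$. Suppose that $\rho_0\ge0$ is diagonal in a fixed basis. Conjugation by $\operatorname{diag}(1,-1)$ preserves the equation, so by uniqueness $\rho$ stays diagonal. Its entries solve scalar transport equations with right sides \eqref{diag}.

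Let $\varrho\ge0$ be the negative part of $\rho$. Multiply the equations by $-w^2\varrho_\pm$ and integrate. The coefficient of $\rho_{1\pm}$ in the loss term is at least $(c-C\varepsilon)\jb p$. The transport contributes at most $C\varepsilon\|\jb p^{1/2}\varrho\|_0^2$. The negative part of the gain term is at most
\[
C\int B|\varrho_3|\big(e^{-\beta|p_4|^2/2}+|g_4|\big)dp_2d\omega .
\]
By the kernel bound in Lemma 4.4 and by \eqref{b3}, it contributes at most $C\|\varrho\|_0^2+C\varepsilon\|\jb p^{1/2}\varrho\|_0^2$. Hence $\frac d{dt}\|w\varrho\|^2\le C\|w\varrho\|^2$, and $\varrho=0$. $\square$

\medskip
\noindent\underline{Remark.} For general data in Theorem 1.3, the decay estimate gives $0\le\rho\le I$ on the growing region $\beta|p|^2\le\gamma t+\log(1/\varepsilon)-C$. Outside it, positivity can fail for admissible data arbitrarily close to $F$.

To see this, let $W$ be a non-zero constant. Take $\rho^0=F+\phi(p)\sigma_1\sin2\pi x_1$, with $\phi\in C_c^\infty$ small and $\int\phi\neq0$. Then $v=\partial_{x_1}h|_{x=0}\ne0$. For a distant point $p_0$, define $P$ by \eqref{n} with $k=1$, $r=|p_0|^{-2}$, and $-v$ in place of $v$. With a cut-off $\chi$ of unit width around $p_0$, put
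\[
\rho_0=(1-\chi)\rho^0+\chi e^{-\beta|p|^2/2}P .
\]
This is admissible, and tends to $\rho^0$ in $X^N$ as $|p_0|\to\infty$. Also $|Q(\rho_0)|\le C\jb pe^{-\beta|p|^2/2}$. At $(t,x,p)=(0,0,p_0)$ we have $\Tr((I-P)\rho)=0$, while the computation in Lemma 3.1 gives
\[
\partial_t\Tr((I-P)\rho)\le e^{-\beta|p_0|^2/2}\big(C|p_0|-\tfrac12|v||p_0|^2\big)<0 .
\]

\end{document}
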